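# Homogenization with Curved and Resonant Phases: Operator Error Estimates without Diophantine Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider elliptic systems $-\operatorname{div}A(x,z+\Phi(x)/\varepsilon)\nabla$ on a Lipschitz domain with interfaces. The profile $A$ is periodic in $m$ fast variables, and the phase $\Phi$ is nonlinear. The number $m$ is arbitrary, so resonances may be dense in the domain. For piecewise analytic phases, we determine exactly when every bounded measurable profile admits an operator error estimate in the mean over the shift $z$. If no piece of $\Phi$ has its image in an affine hyperplane, the rate is algebraic as soon as $A$ has a power $L_1$-modulus of continuity in $x$. Otherwise, there is no rate even for continuous profiles. For generic phases and profiles smooth in $m-d$ fast variables, we obtain the rate $\varepsilon^\sigma$ for every shift, where $H^{1+\sigma}$ is the piecewise regularity of the effective problem. For real scalar equations on smooth domains without interfaces, this gives $\varepsilon$ if $d\ge4$. A planar example shows that the exponent cannot be improved and that uniform Lipschitz estimates fail for curved phases.

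## 1. Introduction

The microstructure of a composite is often produced by lattices that are bent, stretched or laid over one another. Such a medium is described by a coefficient
$$A^{\varepsilon,z}(x)=A\bigl(x,z+\Phi(x)/\varepsilon\bigr),\qquad x\in\Omega\subset\mathbb R^d .$$
The *profile* $A(x,y)$ is periodic in $y\in\mathbb R^m$, the *phase* $\Phi$ takes values in $\mathbb R^m$, and the *shift* $z$ fixes the position of the lattices. The phase $\Phi(x)=x$ gives locally periodic media, and a linear phase with $m>d$ gives quasiperiodic ones. The phase $(x,\varphi(x))$ with $m=2d$ gives the moiré pattern of a straight lattice and a deformed one.

In the periodic case, the resolvent converges in the operator norm at an algebraic rate for every bounded measurable profile. For quasiperiodic media this is lost, because the wave vectors $\nabla(n\cdot\Phi)$, $n\in\mathbb Z^m\setminus\{0\}$, can be arbitrarily small. A nonlinear phase looks worse still, since its wave vectors may vanish. For $\Phi(x)=(x,|x|^2)$, such a *resonance* occurs at every rational point, and the effective coefficient can be discontinuous at a resonance. We show that curvature of the phase nevertheless restores operator error estimates.

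We describe the results for a domain without interfaces. Let $\mathcal R_{\varepsilon,z}$ be the inverse of $-\operatorname{div}A^{\varepsilon,z}\nabla$ with the Dirichlet condition, and let $\mathcal R_0$ be the inverse of the effective operator. Suppose that $\Phi$ is analytic and that its image lies in no affine hyperplane. Then, for every bounded measurable elliptic profile,
$$\int_{\mathbb R^m/\mathbb Z^m}\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|_{L_2\to L_2}^2\,dz\le C\bigl(\varepsilon^\gamma+\omega(\varepsilon^\gamma)\bigr)^{2\gamma},\tag{1.1}$$
where $\gamma>0$ and $\omega$ is the $L_1$-modulus of continuity of $A$ in $x$ (Theorem 6.1). No arithmetic condition and no regularity of the effective problem are assumed. A measurable profile defines $A^{\varepsilon,z}$ only for almost every $z$; for piecewise Hölder profiles, an algebraic rate holds for every $z$ (Corollary 6.2). The condition on the phase is necessary (Theorem 6.3).

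Next, let $\Phi=(x,\varphi(x))$ satisfy a generic Morse condition, and let $A$ be $\sigma$-Hölder in $x$, measurable in the first $d$ fast variables and smooth in the others. If the effective problem and its adjoint are $H^{1+\sigma}$-regular, then, for every $z$,
$$\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|_{L_2\to L_2}\le C\varepsilon^\sigma\tag{1.2}$$
(Theorem 6.4). For real scalar equations on smooth domains, we verify this regularity with $\sigma=1$ if $d\ge4$ and with some $\sigma>1/2$ if $d=3$. For $d=2$, we give examples in which the exponent in (1.2) is optimal and arbitrarily small (Theorem 7.3). Finally, for $d\ge3$, small contrast and one additional phase with nondegenerate Hessian, the periodic rate $\varepsilon^{1/2}$ for gradients holds with a merely measurable profile (Theorem 6.5).

Operator error estimates for periodic problems are due to Birman and Suslina [BS], Zhikov and Pastukhova (see [ZP]) and Griso [Gr]. Locally periodic problems were studied in [PT] and [Se1]. Our starting point is Senik's paper [Se2], which allows interfaces and profiles that are piecewise uniformly continuous in $x$ with values in $L_\infty$. When $m=d$, our estimate (1.2) is a case of his results. The estimate (1.1) applies beyond his hypotheses even then, since it admits inclusions whose shape and topology change with $x$. On the other hand, [Se2] treats general Lebesgue exponents, general boundary conditions and operators that are not strongly elliptic, which we do not.

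For linear phases, Kozlov [Ko] obtained the rate $\varepsilon$ for smooth profiles and Diophantine frequencies. Later work includes [Sh] and [AGK], and arbitrarily slow convergence was exhibited in [BBMM]. Recently, Niu, Wang, Xu and Zhuge [NWXZ] obtained optimal corrector bounds for Hölder profiles, together with Lipschitz estimates uniform over all linear phases. The rates in these papers depend on the arithmetic of the frequencies. Nonlinear phases have been considered qualitatively, for instance in [Al], but we know of no error estimates in the presence of resonances. Our results have analogs in averaging through resonances for ordinary differential equations [AKN] and in Diophantine approximation on nondegenerate manifolds [KM].

To prove (1.1), we treat the shift as a variable, as in Zhikov's method; see also [DGJ]. The original and two-scale problems then become Neumann series in two orthogonal projections, both diagonal in the Fourier modes of the fast variable. The key observation is that the limiting projection is bounded on $H^{1/4}$ in the slow variable, uniformly over all modes. This replaces small-divisor estimates. The series is summed by interpolation, in the spirit of Meyers [Me] and Shneiberg [Shn]. To prove (1.2), we mollify each resonant mode at its own local wavelength and use a weighted form of Griso's duality argument.

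Section 2 fixes notation. Sections 3–5 introduce the original operator, the effective operator and the corrector. Section 6 states the main results, Section 7 gives examples, and Section 8 contains the proofs. Regularity of the effective problem is proved in the appendix.

## 2. Notation

Throughout, $d\ge2$ and $\mathbb T=\mathbb R^m/\mathbb Z^m$. The Fourier coefficients of a function $V$ on $\mathbb T$ are $\hat V_n$. The symbol $\|\cdot\|$ denotes an $L_2$-norm or the norm of an operator between $L_2$-spaces. Gradients of $\mathbb C^N$-valued functions are $N\times d$ matrices, and operations on vectors in $\mathbb C^d$ are applied to their rows. We fix a smooth mollifier $\eta\ge0$, supported in the unit ball and positive near $0$, and set $\eta_t=t^{-d}\eta(\cdot/t)$. Constants implied by $\lesssim$ do not depend on $\varepsilon$, $z$, $n$ or the right-hand side $f$.

We use some standard facts about a bounded Lipschitz domain $D$. Let $\delta=\operatorname{dist}(\cdot,\partial D)$. For $0\le s<1/2$, extension by zero is bounded on $H^s(D)$, and $\|\delta^{-s}v\|\lesssim\|v\|_{H^s}$ [Gv, §1.4.4]. For $0<\sigma\le1$ and $v\in H^\sigma(D)$,
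$$\int_{\{\delta<t\}}|v|^2\lesssim t^\sigma\|v\|\,\|v\|_{H^\sigma},\qquad t>0,\tag{2.1}$$
$$\bigl\||x-x_0|^{-\sigma}v\bigr\|\lesssim\|v\|_{H^\sigma},\qquad x_0\in\mathbb R^d,\ \sigma<d/2.\tag{2.2}$$
Here (2.2) is Hardy's inequality. For $\sigma=1$, (2.1) is the multiplicative trace inequality; for $\sigma<1$, it follows by taking $s=\sigma/2$ above and interpolating. Moreover, there is $G_v\ge0$ with $\|G_v\|\lesssim\|v\|_{H^\sigma}$ such that, off a null set,
$$|v(x)-v(x')|\le|x-x'|^\sigma\bigl(G_v(x)+G_v(x')\bigr).\tag{2.3}$$
After extending $v$ to $\mathbb R^d$, one takes a multiple of the maximal function of $\nabla v$ if $\sigma=1$, and of $(\int|v(x)-v(x')|^2|x-x'|^{-d-2\sigma}dx')^{1/2}$ if $\sigma<1$.

For a bounded Lipschitz domain $\Omega$, let $P=\nabla S$ be the orthogonal projection of $L_2(\Omega)$ onto $\nabla H^1_0(\Omega)$, with $S$ taking values in $H^1_0(\Omega)$. By Jerison and Kenig [JK], $P$ is bounded on $L_p(\Omega)$ for $2\le p\le3$ and on $H^s(\Omega)$ for $0\le s<1/2$. For the same $s$, the inverse of the Dirichlet Laplacian maps $L_2(\Omega)$ boundedly into $H^{1+s}(\Omega)$.

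## 3. Original operator

Let a bounded Lipschitz domain $\Omega$ be divided, up to a null set, into finitely many disjoint Lipschitz subdomains $\Omega_i$. Cross-points are allowed. The profile $A$ is a measurable function on $\Omega\times\mathbb T$ whose values are linear maps of $\mathbb C^{N\times d}$. We assume that
$$B=I-A\quad\text{satisfies}\quad|B|\le k<1.\tag{3.1}$$
Any bounded $A$ with $\operatorname{Re}\langle A\xi,\xi\rangle\ge c|\xi|^2$, $c>0$, has this form after multiplication by a positive constant. We extend $B$ by zero outside $\Omega$ and set
$$\omega(t)=\sup_{|h|\le t}\int_{\mathbb R^d}\int_{\mathbb T}|B(x+h,y)-B(x,y)|\,dy\,dx .$$
Note that $\omega(t)\to0$ as $t\to0$ for every profile.

Each $\Omega_i$ carries a scale $\varepsilon_i\in(0,1/4]$ and a phase $\Phi_i$, which is a $C^2$ map from a neighborhood of $\overline\Omega_i$ to $\mathbb R^m$. Put $\varepsilon=\max_i\varepsilon_i$ and, on $\Omega_i$,
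$$\Psi=\Phi_i/\varepsilon_i,\qquad g_n=\nabla(n\cdot\Phi_i).$$
For $V$ on $\Omega\times\mathbb T$, we write $V^{\varepsilon,z}(x)=V(x,z+\Psi(x))$. This is defined for almost every $z$, because $(x,z)\mapsto(x,z+\Psi(x))$ preserves measure. Let $\mathcal R_{\varepsilon,z}f\in H^1_0(\Omega)$ be the solution of $-\operatorname{div}A^{\varepsilon,z}\nabla u=f$.

We call the phase **nondegenerate** if each $\Phi_i$ is real-analytic on a connected neighborhood of $\overline\Omega_i$ and $\nu\cdot\Phi_i$ is nonconstant for every $\nu\in\mathbb R^m\setminus\{0\}$.

For the sharp estimates, we use two other assumptions. Split $y=(y',y'')$ and $n=(n',n'')$ into the first $d$ and the last $m-d$ components.

**(M)** We have $\Phi_i(x)=(T_ix,\varphi_i(x))$ with $T_i\in GL_d(\mathbb R)$ and $\varphi_i\in C^2(\mathbb R^d;\mathbb R^{m-d})$. For some $\kappa\ge0$ and all $i$ and $n\ne0$, there is a finite set $Z_n=Z_{n,i}\subset\mathbb R^d$ such that
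$$\#Z_n\lesssim|n|^\kappa,\qquad\rho_n:=\min\{1,\operatorname{dist}(\cdot,Z_n)\}\lesssim|n|^\kappa|g_n|\quad\text{on }\Omega_i .$$

**(P$_\sigma$)** The profile is Borel, satisfies (3.1) everywhere and is smooth in $y''$. The profile and each of its $y''$-derivatives are bounded and of class $C^{0,\sigma}$ in $x\in\Omega_i$, uniformly in $y$.

No continuity in $y'$ is required. Under (M), we fix $C_0$ so large that $|g_n|\gtrsim|n|$ on $\mathcal N=\{n:|n'|>C_0|n''|\}$. The remaining nonzero modes form the *resonant cone* $\mathcal C$, on which $|n|\lesssim|n''|$.

## 4. Effective operator

Let $\pi_n(x)$ be the orthogonal projection of $\mathbb C^d$ onto the span of $g_n(x)$; in particular, $\pi_0=0$. Let $\pi(x)$ be the Fourier multiplier on $L_2(\mathbb T)$ with symbol $\pi_n(x)$. The cell problem is
$$E(x,\cdot)=I+\pi(x)B(x,\cdot)E(x,\cdot).\tag{4.1}$$
By (3.1), it has a unique solution, bounded in $L_2(\mathbb T)$ uniformly in $x$. The problem says that $E-I=\pi E$ and $\pi AE=0$. For $\Phi(x)=x$, $E-I$ is the gradient of the usual periodic corrector.

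The effective coefficient is
$$A^0(x)=\int_{\mathbb T}A(x,y)E(x,y)\,dy .$$
It is bounded, and it is elliptic because $\langle A^0\xi,\xi\rangle=\int\langle AE\xi,E\xi\rangle\,dy$. Let $\mathcal R_0$ be the inverse of $-\operatorname{div}A^0\nabla$ with the Dirichlet condition. We mark objects built from $A^*$ with the superscript $+$. Since $\langle A^0\xi,\xi'\rangle=\int\langle AE\xi,E^+\xi'\rangle\,dy$, we have $\mathcal R_0^+=\mathcal R_0^*$.

Given $f\in L_2(\Omega)$, we write
$$u_0=\mathcal R_0f,\qquad\xi=\nabla u_0,\qquad U=E\xi,\qquad J=AU .$$
Then
$$\hat U_0=\xi,\qquad\hat J_0=A^0\xi,\qquad\pi_n\hat U_n=\hat U_n,\quad\pi_n\hat J_n=0\quad(n\ne0).\tag{4.2}$$

For integers $M\ge0$, put $|V|_M^2=\sum_n(1+|n''|)^{2M}|\hat V_n|^2$.

**Lemma 4.1.** *Assume (M) and (P$_\sigma$), and set $\mathfrak w=1+\sum_{n\in\mathcal C}|n|^{-m-\kappa-1}\rho_n^{-\sigma}$. For each $M$ and all $x,x'\in\Omega_i$ outside a countable set,*
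$$|E(x)|_M\lesssim1,\qquad|E(x)-E(x')|_M+|A^0(x)-A^0(x')|\lesssim|x-x'|^\sigma\,\mathfrak w(x).$$

*Proof.* Use the equivalent norm $\sum_{|a|\le M}t^{|a|}\|\partial_{y''}^aV\|$. In this norm $\pi(x)$ is a contraction, and multiplication by $B(x,\cdot)$ has norm at most $k+C_Mt$, which is less than $1$ for small $t$. Hence $(I-\pi B)^{-1}$ is uniformly bounded in $|\cdot|_M$. This gives the first bound.

Marking values at $x'$ with a prime, we have
$$E-E'=(I-\pi'B')^{-1}\bigl((\pi-\pi')BE+\pi'(B-B')E\bigr).$$
Also, $|\pi_n-\pi_n'|\lesssim\min\{1,|n||x-x'|/|g_n(x)|\}$. This is $O(|x-x'|^\sigma)$ on $\mathcal N$ and $O(|n|^{\kappa+1}\rho_n(x)^{-\sigma}|x-x'|^\sigma)$ on $\mathcal C$. By the first bound, the Fourier coefficients of $BE$ decay on $\mathcal C$ faster than any power of $|n|$. The estimate for $E$ follows, and it implies the one for $A^0$. ∎

The sharp estimates also use the following analog of the regularity hypothesis of [Se2].

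**(R$_\sigma$)** The operators $\mathcal R_0$ and $\mathcal R_0^*$ are bounded from $L_2(\Omega)$ to $H^{1+\sigma}(\Omega_i)$ for each $i$.

Whenever (R$_\sigma$) is used, $0<\sigma\le1$, and we require $\sigma<1$ if $d=2$ and some $Z_n$ is nonempty.

## 5. Corrector

In this section we work on one subdomain $D=\Omega_i$. We write $\varepsilon$ for $\varepsilon_i$, $\Phi$ for $\Phi_i$ and $\delta$ for the distance to $\partial D$.

### 5.1. Potentials of a single mode

Let $n\ne0$ and $e_n=\exp(2\pi\mathrm i\,n\cdot(z+\Psi))$. For $v\in H^1(D)$ with compact support in $D\cap\{g_n\neq0\}$, set
$$w_n[v]=\frac{\varepsilon e_n}{2\pi\mathrm i}\,\frac{v\cdot g_n}{|g_n|^2},\qquad\Theta_n[v]=\frac{\varepsilon e_n}{2\pi\mathrm i}\,\frac{v\wedge g_n}{|g_n|^2}.$$
Here $(v\wedge g)_{ab}=v_ag_b-v_bg_a$, and $(\operatorname{div}\Theta)_a=\sum_b\partial_b\Theta_{ab}$. Differentiation gives
$$\bigl|\nabla w_n[v]-e_n\pi_nv\bigr|+\bigl|\operatorname{div}\Theta_n[v]-e_n(1-\pi_n)v\bigr|\lesssim\varepsilon\Bigl(\frac{|\nabla v|}{|g_n|}+\frac{|n||v|}{|g_n|^2}\Bigr).\tag{5.1}$$
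The divergence of a skew-symmetric field in $H^1_0(D)$ is orthogonal to all gradients.

### 5.2. Regularization

From now on in this section, assume (M). Put $Z_0=\varnothing$ and $\rho_0=1$. For all $n$, define
$$\tilde\rho_n=\max\{\rho_n,\sqrt\varepsilon\},\qquad\ell_n=\frac{\varepsilon}{\tilde\rho_n},\qquad\mu_n=\tilde\rho_n^{-\sigma}+\varepsilon^{-\sigma/2}\frac{\ell_n}{\ell_n+\delta}.$$
The function $\ell_n$ plays the role of the local wavelength of the $n$th mode. We have $\varepsilon\le\ell_n\le\sqrt\varepsilon$, $|\nabla\ell_n|\le1$ and $1\le\mu_n\le2\varepsilon^{-\sigma/2}$. The values of $\mu_n$ at points within distance $\varepsilon$ are comparable.

Choose a Lipschitz cutoff $\zeta_n$ that vanishes where $\delta\le\ell_n$ or $\rho_n\le\sqrt\varepsilon$, equals $1$ where $\delta\ge2\ell_n$ and $\rho_n\ge2\sqrt\varepsilon$, and satisfies $|\nabla\zeta_n|\lesssim1/\ell_n$. Then
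$$\mu_n\ge\varepsilon^{-\sigma/2}/3\quad\text{on }\{\zeta_n\ne1\}.\tag{5.2}$$
For $v$ on $D$ and $V$ on $D\times\mathbb T$, define
$$\mathcal M_nv(x)=\zeta_n(x)\int\eta_{\ell_n(x)}(x-x')\,v(x')\,dx',$$
$$\mathcal TV(x)=\zeta_0(x)\int\eta_\varepsilon(x-x')\,V(x',z+\Psi(x))\,dx' .$$

**Lemma 5.1.** *For $v\in H^\sigma(D)$, we have $\|\rho_n^{-\sigma}v\|+\|\mu_nv\|\lesssim(1+\#Z_n)\|v\|_{H^\sigma}$.*

*Proof.* The first term is handled by (2.2). Since $\ell_n/(\ell_n+\delta)\le\min\{1,\varepsilon/(\rho_n\delta)\}$, a dyadic summation reduces the rest to the bound
$$\int_{\{\rho_n\delta<t\}}|v|^2\lesssim(1+\#Z_n)\,t^\sigma\|v\|_{H^\sigma}^2,\qquad t>0 .$$
The set here is the union of $\{\delta<t\}$, to which (2.1) applies, and the sets $\{|x-x_0|\delta<t\}$ with $x_0\in Z_n$.

Let $\chi_j=\chi(2^j(\cdot-x_0))$, where $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equals $1$ for $1\le|x|\le2$. By (2.1),
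$$\int_{\{|x-x_0|\delta<t\}}|v|^2\le\sum_{j\in\mathbb Z}\int_{\{\delta<2^jt\}}|\chi_jv|^2\lesssim t^\sigma\bigl\||x-x_0|^{-\sigma}v\bigr\|\Bigl(\sum_j\|\chi_jv\|_{H^\sigma}^2\Bigr)^{1/2}.$$
We have $\sum_j|\chi_j(x)-\chi_j(x')|^2\lesssim\min\{1,|x-x'|/|x-x_0|\}^2$. So the last sum is $\lesssim\|v\|_{H^\sigma}^2+\||x-x_0|^{-\sigma}v\|^2$, and (2.2) finishes the proof. ∎

The map $x\mapsto z'+T_ix/\varepsilon$ sends a ball of radius $\varepsilon$ to the $d$-torus with bounded multiplicity. Together with the Sobolev embedding in $y''$, this gives, for $V$ on $\mathbb T$,
$$\varepsilon^{-d}\int_{D\cap\{|x-x'|<\varepsilon\}}|V(z+\Psi(x))|^2\,dx\lesssim|V|_m^2.\tag{5.3}$$
By Jensen's inequality, it follows that, for $V$ on $D\times\mathbb T$,
$$\|\mathcal TV\|\lesssim\bigl\||V|_m\bigr\|,\qquad\|\mu_n\mathcal TV\|\lesssim\bigl\|\mu_n|V|_m\bigr\|.\tag{5.4}$$

### 5.3. Corrector

On $D$, we set
$$W(x,y)=\sum_{n\in\mathcal N}\frac{\hat U_n(x)\cdot g_n(x)}{2\pi\mathrm i\,|g_n(x)|^2}\,e^{2\pi\mathrm i\,n\cdot y},\qquad\mathcal K_{\varepsilon,z}f=\varepsilon\,\mathcal TW+\sum_{n\in\mathcal C}w_n[\mathcal M_n\hat U_n].\tag{5.5}$$
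Section 8.4 shows that this function lies in $H^1_0(D)$. The pieces therefore combine into an element of $H_0^1(\Omega)$.

## 6. Main results

**Theorem 6.1.** *Let the phase be nondegenerate. There is $\gamma>0$ such that, for every measurable profile satisfying (3.1) and every $f\in L_2(\Omega)$,*
$$\Bigl(\int_{\mathbb T}\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|^2dz\Bigr)^{1/2}\lesssim\varpi(\varepsilon),\tag{6.1}$$
$$\Bigl(\int_{\mathbb T}\|\nabla\mathcal R_{\varepsilon,z}f-E^{\varepsilon,z}\nabla\mathcal R_0f\|^2dz\Bigr)^{1/2}\lesssim\varpi(\varepsilon)\|f\|,\tag{6.2}$$
*where $\varpi(\varepsilon)=(\varepsilon^\gamma+\omega(\varepsilon^\gamma))^\gamma$. The exponent and the constants depend only on $k$, $N$, the domains and the phases.*

Let $O_t(x,y)$ be the oscillation of $B$ over the set $\{|x'-x|<t,\ |y'-y|<t\}\subset\mathbb R^d\times\mathbb T$.

**Corollary 6.2.** *Suppose in addition that $A$ is Borel, that (3.1) holds everywhere and that $\iint O_t\lesssim t^b$ for some $b>0$ and all $t\le1$. Then there is $\gamma'>0$ such that $\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|\lesssim\varepsilon^{\gamma'}$ for every $z$.*

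The corollary covers profiles that are Hölder continuous on each piece of a finite Lipschitz partition of $\Omega\times\mathbb T$.

Nondegeneracy cannot be dropped, whatever operator is chosen as the approximation.

**Theorem 6.3.** *Let all the scales equal $\varepsilon$, and suppose that $\nu\cdot\Phi_i$ is constant for some $i$ and some $\nu\ne0$. Let $\varrho(\varepsilon)>0$ tend to $0$ as $\varepsilon\to0$. Then there is a real continuous function $a$ on $\mathbb T$ with $|1-a|\le1/2$ such that the profile equal to $a(y)I$ on $\Omega_i$ and to $I$ elsewhere satisfies*
$$\limsup_{\varepsilon\to0}\frac1{\varrho(\varepsilon)}\inf_{\mathcal Q}\int_{\mathbb T}\|\mathcal R_{\varepsilon,z}-\mathcal Q\|\,dz=\infty .$$
*The infimum is over all bounded operators on $L_2(\Omega)$.*

The last two theorems give explicit exponents. They do not require analyticity.

**Theorem 6.4.** *Assume (M), (P$_\sigma$) and (R$_\sigma$). Then, for every $z$,*
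$$\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|\lesssim\varepsilon^\sigma,\qquad\|\nabla(\mathcal R_{\varepsilon,z}-\mathcal R_0-\mathcal K_{\varepsilon,z})\|\lesssim\varepsilon^{\sigma/2}.$$
*The constants depend only on $k$, $N$, $\sigma$, the domains, the phases and the bounds in the three assumptions.*

**Theorem 6.5.** *Let $d\ge3$, let $\Omega$ be a $C^{1,1}$ domain without interfaces, and let $\Phi(x)=(x,\varphi(x))$, where $\varphi\in C^3(\mathbb R^d;\mathbb R)$ has nondegenerate Hessian on $\overline\Omega$. There is $k_0>0$ such that (6.2) holds with $\varpi(\varepsilon)=\varepsilon^{1/2}$ for every measurable profile $A(y)$ with $k\le k_0$.*

**Remark 6.6.** We do not determine the best $\gamma$ in Theorem 6.1. By Theorem 7.3, it must in general tend to zero as $k\to1$.

## 7. Examples

### 7.1. Morse phases

Condition (M) holds with empty sets $Z_n$ if $m=d$, or if $\varphi_i$ is linear and Diophantine. It is also generic.

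**Lemma 7.1.** *Let $\Phi(x)=(Tx,\varphi(x))$ on $\Omega_i$, with $T$ invertible and $\varphi\in C^3(\mathbb R^d;\mathbb R^{m-d})$.*

*(a) If $m=d+1$ and the Hessian of $\varphi$ is nondegenerate on $\overline\Omega_i$, then (M) holds with $\#Z_n\lesssim1$ and $|n|\rho_n\lesssim|g_n|$.*

*(b) For any $m\geq d$ and almost every matrix $L$, the phase $(Tx,\varphi(x)+Lx)$ satisfies (M).*

*Proof.* The maps $h=g_n/|n|$ are uniformly bounded in $C^2$ on bounded sets. Let $\mathfrak s(x)$ be the least singular value of $\nabla h(x)$. Suppose that, for some $t\in(0,1]$,
$$\max\{|h|,\mathfrak s\}\ge t\quad\text{on }\overline\Omega_i.\tag{7.1}$$
Cover $\overline\Omega_i\cap\{|h|<t\}$ by $O(t^{-d})$ closed balls of radius $ct$ centered in this set. If $c$ is small, then $|h(x)-h(x')|\ge t|x-x'|/2$ on each ball. Let $Z_n$ contain one minimum point of $|h|$ from each ball. Then $\#Z_n\lesssim t^{-d}$ and $|h|\ge t\rho_n/4$.

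In case (a), (7.1) holds with $t$ independent of $n$, because $|h|\gtrsim1$ on $\mathcal N$ and $\mathfrak s\gtrsim1$ on $\mathcal C$.

In case (b), only $n''\ne0$ needs attention, and $L$ adds the vector $L^{\mathsf T}n''/|n|$ to $h$. Cover $\overline\Omega_i\cap\{\mathfrak s<t\}$ by $O(t^{-d/2})$ balls of radius $\sqrt t$ centered in this set. The image of each ball under $h$ lies in a box with one side $O(t)$ and the other sides $O(\sqrt t)$. So the $t$-neighborhood of the whole image has measure $O(\sqrt t)$. Within a bounded set of matrices, (7.1) therefore fails on a subset of measure $O(|n|^d\sqrt t)$. Take $t=t_0|n|^{-2(d+m+1)}$, sum over $n$ and let $t_0\to0$. ∎

### 7.2. Scalar equations and small contrast

Theorem 6.4 and Theorem A.1 give estimates with no hypothesis on the effective problem.

**Corollary 7.2.** *Let $\Omega$ be a $C^{1,1}$ domain without interfaces, and assume (M) and (P$_1$). If $N=1$ and $A$ is real, then $\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|\lesssim\varepsilon^\sigma$ for every $z$, with $\sigma=1$ if $d\ge4$, some $\sigma>1/2$ if $d=3$, and some $\sigma>0$ if $d=2$. If $d\ge3$ and $k$ is small enough, then $\sigma=1$ for complex systems as well.*

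### 7.3. Sharpness

A single resonance can produce a singularity of the kind found by Meyers [Me], and this singularity determines the rate.

**Theorem 7.3.** *Let $\Omega$ be the unit disk, $N=1$ and $\Phi(x)=(x,|x|^2)$. For every sufficiently small $\alpha>0$, there is a smooth Hermitian profile $A(y)$ with the following properties.*

*(a) Condition (R$_\sigma$) holds for all $\sigma<\alpha$, and hence $\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|\lesssim\varepsilon^\sigma$ for these $\sigma$.*

*(b) If $z_3\in[0,1/8]$ and $\varepsilon$ is small, then $\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|\gtrsim\varepsilon^\alpha$.*

*(c) For no $\alpha'>\alpha$ do the solutions satisfy an interior $C^{0,\alpha'}$ estimate uniform in $\varepsilon$.*

*Proof.* By smoothing and scaling a square wave, choose a real smooth $1$-periodic function $b_0$ and $k\in(0,1)$ with
$$|b_0|\le k,\qquad b_0=k\ \text{on }[0,1/4],\qquad\int_0^1b_0=0,\qquad\int_0^1b_0^2=1-\alpha^2 .$$
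Let $A(y)\xi=(\xi_1-\mathrm ib_0(y_3)\xi_2,\ \xi_2+\mathrm ib_0(y_3)\xi_1)$. This matrix commutes with rotations. In the polar frame, the solution of (4.1) is $E\xi=(\xi_r+\mathrm ib_0\xi_\phi,\ \xi_\phi)$, so $A^0\xi=(\xi_r,\ \alpha^2\xi_\phi)$. Part (a) now follows from Remark A.2, Lemma 7.1(a) and Theorem 6.4.

Take $u_0=\chi(r)r^\alpha e^{\mathrm i\phi}$, where $\chi$ is smooth, equals $1$ for $r\le1/2$ and vanishes near $r=1$. Then $f=-\operatorname{div}A^0\nabla u_0$ is smooth and vanishes for $r<1/2$. By (a), $u_\varepsilon=\mathcal R_{\varepsilon,z}f$ tends to $u_0$ in $L_2$. Since $u_0$ is not $C^{0,\alpha'}$ at the origin, (c) follows.

For (b), rotational symmetry gives $u_\varepsilon=h(r)e^{\mathrm i\phi}$. Put $t=r^2/\varepsilon$ and $b(t)=b_0(t+z_3)$. For $r<1/2$,
$$(rh'+bh)'=h/r+bh' .$$
For $t\le1/8$, we have $b=k$, so $h$ is a multiple of $r$. Hence $h$ is a multiple of $\exp\int(p-b)\,dt/(2t)$, where
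$$2t\dot p=1-(p-b)^2,\qquad p=1+k\ \text{ for }t\le1/8 .$$
The interval $0<p<2$ is invariant, and on it $2t\dot p\ge-4p$. Thus $p(1)\ge1/64$.

We claim that $p-\alpha\gtrsim t^{-\alpha}$ for large $t$. For $t\ge1$, set
$$\Lambda(t)=\int_t^\infty\frac{b}{s}\,ds,\qquad H(t)=\int_t^\infty\bigl(e^\Lambda(1-b^2)-e^{-\Lambda}\alpha^2\bigr)\frac{ds}{2s}.$$
The function $b$ has mean zero, and $1-b^2$ is positive with mean $\alpha^2$. Integration by parts therefore gives $|\Lambda|\le C/t$ and $|H|\le C\alpha^2/t$, with an absolute constant $C$. The function $Y=e^\Lambda p-\alpha+H$ satisfies
$$2t\dot Y=-e^{-\Lambda}(Y-H)(2\alpha+Y-H).$$
For small $\alpha$, $Y(1)$ exceeds a positive absolute constant.

Let $K$ be a large absolute constant, fixed below, and suppose that $\alpha\le1/4$ and $CK\alpha^2\le1$. On the maximal interval starting at $t=1$ where $Y>K^{-1}t^{-1/2}$, the function $X=1/Y$ satisfies $|HX|\le t^{-1/2}$. Hence
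$$t\dot X=e^{-\Lambda}\Bigl(\alpha X(1-HX)+\tfrac12(1-HX)^2\Bigr)\le\alpha(1+C_1t^{-1/2})X+C_1 .$$
Gronwall's inequality gives
$$X(t)\le C_2t^\alpha\bigl(1+\min\{\log t,1/\alpha\}\bigr)\le4C_2t^{1/2},$$
with absolute constants $C_1$ and $C_2$ that do not depend on $K$. For $K=5C_2$, the maximal interval is thus $[1,\infty)$, and $Y\gtrsim t^{-\alpha}$. Since $p=\alpha+Y+O(1/t)$, the claim follows.

For $r\in(1/4,1/3)$ and small $\varepsilon$, the claim and the bound on $\Lambda$ give
$$\frac{|h(3r/2)|}{(3r/2)^\alpha}\ge(1+c\varepsilon^\alpha)\frac{|h(r)|}{r^\alpha}$$
with some $c>0$. So $|u_\varepsilon/u_0-1|\gtrsim\varepsilon^\alpha$ on at least one of the circles of radii $r$ and $3r/2$. Integrating in $r$ proves (b). ∎

## 8. Proof of the main results

### 8.1. Estimates for a single mode

In Sections 8.1 and 8.2, the phase is nondegenerate. We put $s=1/4$, $q=4d$ and $1/p=1/2-1/q$. Then $2<p<3$ and $H^s(\Omega)\subset L_p(\Omega)$. For each $i$, fix a finite union $K_i$ of nonoverlapping closed coordinate cubes that contains $\overline\Omega_i$ and lies in the domain of analyticity of $\Phi_i$. We extend the notation $g_\nu=\nabla(\nu\cdot\Phi_i)$ to real unit vectors $\nu$.

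**Lemma 8.1.** *We have $\|\pi_nv\|_{H^s(\Omega)}\lesssim\|v\|_{H^s(\Omega)}$ uniformly in $n$.*

*Proof.* Consider an entry of $g_\nu\otimes g_\nu/|g_\nu|^2$ on a coordinate segment crossing one of the cubes. The numerator of its derivative is analytic jointly in the point of the segment, the position of the segment and $\nu$. These variables range over a compact semianalytic set. By Gabrielov's theorem [BM, Theorem 3.14], the fibers of a compact subanalytic set have a uniformly bounded number of connected components. So the entry is either constant almost everywhere or monotone on each of a bounded number of intervals. It is also bounded by $1$. Hence its extension by zero outside $K_i$ has uniformly bounded variation on almost all coordinate lines.

Indicators of half-lines are uniformly bounded multipliers on $H^s(\mathbb R)$. By superposition, so are compactly supported functions of uniformly bounded variation. By Plancherel's theorem, the squared norm of $H^s(\mathbb R^d)$ is equivalent to the sum, over the coordinate directions, of the integrated squared norms on lines. So our extended matrices are uniformly bounded multipliers on $H^s(\mathbb R^d)$. Apply them, with $\nu=n/|n|$, to the zero extensions of $v|_{\Omega_i}$. ∎

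**Lemma 8.2.** *There is $\beta>0$ such that, for all $n\ne0$ and $v\in H^s(\Omega)$,*
$$\|P(e_nv)-e_n\pi_nv\|+\|S(e_nv)\|+\Bigl|\int_\Omega e_nv\Bigr|\lesssim\varepsilon^\beta\|v\|_{H^s}.$$

*Proof.* First, for some $a\in(0,1]$,
$$|\{x\in K_i:|g_\nu(x)|\le t\}|\lesssim t^a\quad\text{uniformly in }|\nu|=1.\tag{8.1}$$
Indeed, by nondegeneracy, at each pair $(x_0,\nu_0)$ some component of $g_{\nu_0}$ has a nonzero directional derivative of some order $l\ge0$. This derivative stays away from zero near $(x_0,\nu_0)$. If $l=0$, small sublevel sets are locally empty. If $l\ge1$, van der Corput's lemma [CCW] bounds their length on each line in that direction by $Ct^{1/l}$. Compactness gives (8.1).

We may assume that $v$ vanishes outside one $\Omega_i$ and that $\|v\|_{H^s}=1$. For $t\in(0,1)$, choose a cutoff $\zeta$ on $\Omega_i$ with $|\nabla\zeta|\lesssim1/t$ that vanishes where $\min\{\delta,|g_n|/|n|\}\le t$ and equals $1$ where this minimum is at least $2t$. Put $\tilde v=\zeta\,(\eta_t*v)$. By (8.1) and the embedding $H^s\subset L_p$,
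$$\|v-\tilde v\|\lesssim t^s+t^{a/q},\qquad\|\tilde v\|+t\|\nabla\tilde v\|\lesssim1 .$$
By (5.1), with $w=w_n[\tilde v]$ and $\Theta=\Theta_n[\tilde v]$,
$$\|e_n\pi_nv-\nabla w\|+\|e_n(1-\pi_n)v-\operatorname{div}\Theta\|+\|w\|\lesssim t^s+t^{a/q}+\varepsilon t^{-2}.$$
Now $S\nabla w=w$ and $S\operatorname{div}\Theta=0$, and both $\nabla w$ and $\operatorname{div}\Theta$ have integral zero. It remains to take $t=\varepsilon^{1/3}$. ∎

### 8.2. The lifted resolvent identity

Define $\tau V(x,z)=V(x,z+\Psi(x))$. This map is an isometry of every Lebesgue space on $\Omega\times\mathbb T$, and it multiplies $\hat V_n$ by $e^{2\pi\mathrm i\,n\cdot\Psi}$. We introduce two orthogonal projections on $L_2(\Omega\times\mathbb T)$. The first is $\Pi_\varepsilon=\tau^{-1}P\tau$. The second, $\Pi_0$, acts as $P$ on the zero mode and as $\pi_n$ on the mode $n\ne0$.

Let $F=\nabla(-\Delta)^{-1}f$, with the Dirichlet condition. The equation for $u_\varepsilon(x,z)=\mathcal R_{\varepsilon,z}f(x)$ reads $\nabla u_\varepsilon=F+PB^{\varepsilon,z}\nabla u_\varepsilon$. Put $U_\varepsilon=\tau^{-1}\nabla u_\varepsilon$. Using (4.1) and the effective equation for $U$, we obtain
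$$U_\varepsilon=F+\Pi_\varepsilon BU_\varepsilon,\qquad U=F+\Pi_0BU .$$
Subtraction gives
$$U_\varepsilon-U=(I-\Pi_\varepsilon B)^{-1}(\Pi_\varepsilon-\Pi_0)BU.\tag{8.2}$$
This identity holds for any phase, and the inverse in it has norm at most $1/(1-k)$.

*Proof of Theorem 6.1.* Let $\|f\|=1$, and put
$$\mathcal X=H^s(\Omega;L_2(\mathbb T)),\qquad\mathcal E(V)=\|(\Pi_\varepsilon-\Pi_0)V\|+\|S\tau V-S\hat V_0\| .$$
The left-hand side of (6.2) equals $\|U_\varepsilon-U\|$. Also, $u_\varepsilon-u_0=S\tau(U_\varepsilon-U)+S\tau U-S\hat U_0$. By (8.2),
$$\|U_\varepsilon-U\|+\|u_\varepsilon-u_0\|_{L_2(\Omega\times\mathbb T)}\lesssim\mathcal E(BU)+\mathcal E(U).\tag{8.3}$$

By Lemmas 8.1 and 8.2 and Parseval's identity, $\Pi_0$ is bounded on $\mathcal X$, and
$$\mathcal E(V)\lesssim\min\{\|V\|,\ \varepsilon^\beta\|V\|_{\mathcal X}\}.\tag{8.4}$$
In particular, $\Pi_\varepsilon\to\Pi_0$ strongly on $L_2$. The projections $\Pi_\varepsilon$ are uniformly bounded on $L_p(\Omega\times\mathbb T)$, so Fatou's lemma shows that $\Pi_0$ is bounded there too.

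For $h\in(0,1)$, let $B_h=\eta_h*B$, with convolution in $x$. Since $|B_h|\le k$ and $|\nabla_xB_h|\lesssim1/h$, we have $\|B_hV\|_{\mathcal X}\lesssim\|V\|_{\mathcal X}+h^{-s}\|V\|$. Thus $B_h$ and $\Pi_0$ are bounded, uniformly in $h$, in the norm $\|V\|+h^s\|V\|_{\mathcal X}$.

Put $V_j=(\Pi_0B)^jF$ and $\tilde V_j=(\Pi_0B_h)^jF$. Then $U=\sum_{j\ge0}V_j$, and, for a fixed $C\ge2$,
$$\|V_j\|\lesssim k^j,\qquad\|V_j\|_{L_p}\lesssim C^j,\qquad\|\tilde V_j\|_{\mathcal X}+\|B_h\tilde V_j\|_{\mathcal X}\lesssim C^jh^{-s}.$$
Moreover, $\|B-B_h\|_{L_q}\lesssim\omega(h)^{1/q}$, and
$$\|V_{j+1}-\tilde V_{j+1}\|\le\|BV_j-B_h\tilde V_j\|\le\|B-B_h\|_{L_q}\|V_j\|_{L_p}+\|V_j-\tilde V_j\| .$$
By induction, both differences on the left are $\lesssim C^j\omega(h)^{1/q}$.

Take $h=\varepsilon^\beta$ and $\lambda=\omega(h)^{1/q}+\varepsilon^\beta h^{-s}$. By (8.4),
$$\mathcal E(U)+\mathcal E(BU)\lesssim\sum_{j\ge0}\min\{k^j,C^j\lambda\}\le\lambda^\theta\sum_{j\ge0}(k^{1-\theta}C^\theta)^j\lesssim\lambda^\theta,$$
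where $\theta>0$ is chosen so that $k^{1-\theta}C^\theta<1$. With (8.3), this proves (6.2).

To prove (6.1), apply (8.3) to each of the first $L$ normalized eigenfunctions of the Dirichlet Laplacian. The operators $\mathcal R_{\varepsilon,z}-\mathcal R_0$ are uniformly bounded from $H^{-1}$ to $L_2$. By Weyl's law, their norms on the orthogonal complement of these eigenfunctions are therefore $O(L^{-1/d})$. Hence
$$\int_{\mathbb T}\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|^2dz\lesssim L\lambda^{2\theta}+L^{-2/d}.$$
Taking $L=\lceil\lambda^{-\theta}\rceil$ gives (6.1) for a small enough $\gamma$. ∎

*Proof of Corollary 6.2.* Since $\omega(t)\lesssim t^b$, (6.1) holds with a power $\varepsilon^{\gamma_1}$, and we may assume that $\gamma_1\le\beta$. Fix $z_0$ and a small $t$. The function $\tilde O=\eta_t*O_{2t}$, with convolution in $x$, satisfies $\tilde O\ge O_t$ and $\|\tilde O\|_{\mathcal X}\lesssim1/t$.

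Put $Y(z)=\int_\Omega\tilde O^{\varepsilon,z}dx$. Then $\hat Y_0\lesssim t^b$, and Lemma 8.2 gives $\|Y-\hat Y_0\|\lesssim\varepsilon^\beta/t$. So there is $z$ with $|z-z_0|<t$ and
$$\|\mathcal R_{\varepsilon,z}-\mathcal R_0\|+Y(z)\lesssim t^b+t^{-1-m/2}\varepsilon^{\gamma_1}.$$
For this $z$, we have $\|A^{\varepsilon,z}-A^{\varepsilon,z_0}\|_{L_1}\le Y(z)$.

By the Riesz–Thorin theorem, $k\|P\|_{L_r\to L_r}<1$ for some $r\in(2,p]$. This gives Meyers' estimate $\|\nabla\mathcal R_{\varepsilon,z}f\|_{L_r}\lesssim\|f\|$. The energy estimate and Hölder's inequality then yield $\|\mathcal R_{\varepsilon,z}-\mathcal R_{\varepsilon,z_0}\|\lesssim Y(z)^{1/2-1/r}$. Take $t$ to be a small power of $\varepsilon$. ∎

### 8.3. Degenerate phases

*Proof of Theorem 6.3.* Fix $f\in L_2(\Omega)$ that does not vanish identically on $\Omega_i$. For a real function $c$ on $\Omega_i$ with $|1-c|\le1/2$, extended by $1$, let $u_c\in H_0^1(\Omega)$ solve $-\operatorname{div}c\nabla u_c=f$. Put $Q(c)=(u_c,f)$. Uniformly over such coefficients,
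$$Q(c+c')=Q(c)-\int_{\Omega_i}c'|\nabla u_c|^2+O(\|c'\|_{L_\infty}^2),\qquad\int_{\Omega_i}|\nabla u_c|^2\ge c_0>0.\tag{8.5}$$

Let $b_j=4^{-2^j}$, and choose $\epsilon_j\to0$ with $\varrho(\epsilon_j)\le b_j^2$. Starting from $a_0=1$, we define $a_j(y)=a_{j-1}(y)+b_j\cos(2\pi n_j\cdot y)$, with $n_j$ chosen as follows.

Let $X(z)=Q(a_{j-1}^{\epsilon_j,z})$. By Dirichlet's theorem, there are arbitrarily large integer vectors arbitrarily close to the line $\mathbb R\nu$. By this and the Riemann–Lebesgue lemma, we can choose $n_j\ne0$ so that $|\hat X_{n_j}|\le b_j^2$ and $n_j\cdot\Phi_i/\epsilon_j$ is within $b_j$ of a constant $\theta_j$ on $\Omega_i$.

The uniform limit $a=\lim a_j$ satisfies $|1-a|\le1/2$ and $|a-a_j|\le2b_j^2$. With $\psi(z)=\cos2\pi(n_j\cdot z+\theta_j)$, (8.5) gives
$$Q(a^{\epsilon_j,z})=X(z)-b_j\psi(z)D(z)+O(b_j^2),\qquad D(z)\ge c_0 .$$
The function $\psi$ has mean zero and mean square $1/2$. So, for every $\mathcal Q$,
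$$\Bigl|\int_{\mathbb T}\bigl((\mathcal R_{\epsilon_j,z}-\mathcal Q)f,f\bigr)\psi(z)\,dz\Bigr|\ge\tfrac12c_0b_j-Cb_j^2 .$$
Since $b_j/\varrho(\epsilon_j)\to\infty$, the theorem follows. ∎

### 8.4. The sharp estimates

Assume the hypotheses of Theorem 6.4, and let $\|f\|=1$. Until the end of Lemma 8.3, we use the conventions of Section 5.

Set $G=G_\xi+\mathfrak w|\xi|$. By (R$_\sigma$) and Lemma 5.1,
$$\|G\|\lesssim1,\qquad\|\mu_n\xi\|\lesssim(1+|n|)^\kappa.\tag{8.6}$$
By Lemma 4.1 and (2.3), both $V=U$ and $V=J$ satisfy, for each $M$,
$$|V(x)|_M\lesssim|\xi(x)|,\qquad|V(x)-V(x')|_M\lesssim|x-x'|^\sigma\bigl(G(x)+G(x')\bigr).\tag{8.7}$$

We call a field $r$ on $D$ *small* if
$$r=\sum_{n\in\mathcal C\cup\{0\}}r_n\quad\text{with}\quad\sum_n(1+|n|)^\kappa\|r_n/\mu_n\|\lesssim\varepsilon^\sigma .$$
Smallness is preserved by addition and by multiplication by bounded matrices. Let $U^+$ correspond to a right-hand side $f^+$ with $\|f^+\|=1$. Using $\mu_n\le2\varepsilon^{-\sigma/2}$, (5.4) and the adjoint version of (8.6), we see that every small field satisfies
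$$\|r\|\lesssim\varepsilon^{\sigma/2},\qquad|(r,\mathcal TU^+)|\lesssim\varepsilon^\sigma.\tag{8.8}$$

**Lemma 8.3.** *The function $w=\mathcal K_{\varepsilon,z}f$ lies in $H_0^1(D)$, and $\|w\|\lesssim\varepsilon^\sigma$. There is a skew-symmetric $\Theta\in H^1_0(D)$ such that the fields*
$$\mathcal TJ-A^{\varepsilon,z}\mathcal TU,\qquad\mathcal TU-\xi-\nabla w,\qquad\mathcal TJ-A^0\xi-\operatorname{div}\Theta$$
*are small.*

*Proof.* The integrand defining the first field contains the factor $A(x',\cdot)-A(x,\cdot)=O(\varepsilon^\sigma)$. By (5.3), this field is $O(\varepsilon^\sigma)$ in $L_2$, and so it is small. For the other two fields, we treat the two groups of modes separately.

*Nonresonant modes.* Let $U_{\mathcal N}$ be the part of $U$ with modes in $\mathcal N$, and let $\partial\Phi$ be the Jacobian matrix. By (4.2), the function $W$ from (5.5) satisfies $(\nabla_yW)\,\partial\Phi=U_{\mathcal N}$. On $\mathcal N$, the maps $g_n/|g_n|^2$ have Lipschitz norm $O(1/|n|)$. Hence $W$ satisfies (8.7), and $|\nabla_yW|_m\lesssim|\xi|$.

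With $y=z+\Psi(x)$, the chain rule gives
$$\begin{aligned}\nabla(\varepsilon\mathcal TW)-\mathcal TU_{\mathcal N}={}&\varepsilon\int\eta_\varepsilon(x-x')W(x',y)\,dx'\otimes\nabla\zeta_0\\&+\varepsilon\zeta_0\int W(x',y)\otimes\nabla\eta_\varepsilon(x-x')\,dx'\\&+\zeta_0\int\eta_\varepsilon(x-x')\nabla_yW(x',y)\bigl(\partial\Phi(x)-\partial\Phi(x')\bigr)dx' .\end{aligned}$$
This is clear for finite Fourier sums, and it extends to $W$ by (5.3).

On the support of the first term, $1/\mu_0\lesssim\varepsilon^\sigma\mu_0$ by (5.2). So (5.3) and (8.6) show that this term is small. In the second term, $\nabla\eta_\varepsilon$ has integral zero, so we may subtract $\int\eta_\varepsilon(x-x'')W(x'',y)\,dx''$ from $W(x',y)$. By (5.3) and (8.7), its squared norm is then at most a constant times
$$\varepsilon^{-d}\iint_{|x'-x''|<2\varepsilon}|W(x')-W(x'')|_m^2\,dx'dx''\lesssim\varepsilon^{2\sigma}\|G\|^2 .$$
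The third term is $O(\varepsilon)$ in $L_2$, and so is $\varepsilon\mathcal TW$.

Replace $\hat U_n\cdot g_n$ by $\hat J_n\wedge g_n$ in the definition of $W$. The same argument then gives a skew-symmetric field in $H^1_0(D)$ whose divergence differs from $\mathcal TJ_{\mathcal N}$ by a small field.

*Resonant modes.* Let $n\in\mathcal C\cup\{0\}$, and let $v$ be $\hat U_n$ or $\hat J_n$. Below, $c_n$ denotes sequences that decay faster than any power of $|n|$. By (8.7),
$$|v|\le c_n|\xi|,\qquad|v(x)-v(x')|\le c_n|x-x'|^\sigma\bigl(G(x)+G(x')\bigr).$$
Let $G^*$ be the maximal function of $G$, and let $l\in\{0,n\}$. The kernel $\eta_{\ell_l(x)}(x-x')$ has integral $1$ in $x'$. Its $x$-gradient has integral $0$ and size $O(\ell_l^{-d-1})$. Therefore, using (5.2),
$$|\mathcal M_lv-v|+\ell_l|\nabla\mathcal M_lv|\le c_n\bigl(\ell_l^\sigma G^*+\mathbf 1_{\{\zeta_l\ne1\}}|\xi|\bigr)\le c_n\varepsilon^\sigma\mu_l\bigl(G^*+\mu_l|\xi|\bigr).\tag{8.9}$$
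By (8.6), fields bounded by the last expression have a small sum over $n$.

We have $\mathcal T(U-U_{\mathcal N})=\sum_{n\in\mathcal C\cup\{0\}}e_n\mathcal M_0\hat U_n$, with $e_0=1$. By (8.9) with $l=0$, this differs from $\xi+\sum_{\mathcal C}e_n\hat U_n$ by a small field.

For $n\in\mathcal C$, apply (5.1) to $\mathcal M_nv$. On the support of $\zeta_n$ we have $\rho_n=\tilde\rho_n$, so by (M) the error is at most
$$C|n|^{2\kappa+1}\bigl(\ell_n|\nabla\mathcal M_nv|+\varepsilon\tilde\rho_n^{-2}|\mathcal M_nv|\bigr).$$
Since $\varepsilon\tilde\rho_n^{-2}\le\min\{1,\varepsilon^\sigma\mu_n^2\}$, this is again bounded by the last expression in (8.9) with $l=n$. In view of (4.2), the fields
$$\sum_{n\in\mathcal C}\bigl(\nabla w_n[\mathcal M_n\hat U_n]-e_n\hat U_n\bigr),\qquad\sum_{n\in\mathcal C}\bigl(\operatorname{div}\Theta_n[\mathcal M_n\hat J_n]-e_n\hat J_n\bigr)$$
are small. The field $\mathcal T(J-J_{\mathcal N})$ is handled in the same way as $\mathcal T(U-U_{\mathcal N})$. The series of potentials converge in $H^1_0(D)$ by the rapid decay of $c_n$. Finally,
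$$|w_n[\mathcal M_n\hat U_n]|\le c_n\ell_n\bigl(|\xi|+\ell_n^\sigma G^*\bigr)\le c_n\varepsilon^\sigma\bigl(\mu_n|\xi|+G^*\bigr),$$
which gives $\|w\|\lesssim\varepsilon^\sigma$. ∎

*Proof of Theorem 6.4.* Combine the objects of Lemma 8.3 over the subdomains, and let $\varepsilon=\max_i\varepsilon_i$ again. We obtain
$$A^{\varepsilon,z}\nabla(u_0+w)=A^0\nabla u_0+\operatorname{div}\Theta-r,$$
where $r$ is small on each $\Omega_i$. Hence $v=\mathcal R_{\varepsilon,z}f-u_0-w$ satisfies
$$(A^{\varepsilon,z}\nabla v,\nabla\psi)=(r,\nabla\psi),\qquad\psi\in H_0^1(\Omega).$$
Taking $\psi=v$ and using (8.8), we get $\|\nabla v\|\lesssim\varepsilon^{\sigma/2}$. This is the second estimate of the theorem.

Apply this estimate and Lemma 8.3 to the adjoint problem. For $\psi=\mathcal R_{\varepsilon,z}^*f^+$, they give $\|\nabla\psi-\mathcal TU^+\|\lesssim\varepsilon^{\sigma/2}$. With this test function, (8.8) yields
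$$|(v,f^+)|\le|(r,\mathcal TU^+)|+\|r\|\,\|\nabla\psi-\mathcal TU^+\|\lesssim\varepsilon^\sigma .$$
Thus $\|v\|+\|w\|\lesssim\varepsilon^\sigma$, which is the first estimate. ∎

*Proof of Theorem 6.5.* By Lemma 7.1(a), $|\nabla\pi_n|\lesssim1/\rho_n$ and $\#Z_n\lesssim1$. Since $d\ge3$, Hardy's inequality shows that the $\pi_n$ are uniformly bounded multipliers on $H^1(\Omega)$. The projection $P$ is bounded on $H^1(\Omega)$ because $\Omega$ is $C^{1,1}$. So $\Pi_0$ is bounded on $H^1(\Omega;L_2(\mathbb T))$. For small $k$, the Neumann series for $U$ converges in this space, and the norm of $BU$ there is $\lesssim\|f\|$.

For $v\in H^1(\Omega)$ and $n\neq0$, apply (5.1) to $\zeta_nv$, with $\sigma=1$ in the definition of $\mu_n$. The error in (5.1) and the function $|v-\zeta_nv|$ are both at most a constant times
$$\ell_n|\nabla v|+\bigl(\mathbf 1_{\{\zeta_n\ne1\}}+\varepsilon\tilde\rho_n^{-2}\bigr)|v|\lesssim\varepsilon^{1/2}\bigl(|\nabla v|+\mu_n|v|\bigr).$$
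Arguing as in Lemma 8.2 and using Lemma 5.1, we get $\|P(e_nv)-e_n\pi_nv\|\lesssim\varepsilon^{1/2}\|v\|_{H^1}$. Parseval's identity and (8.2) complete the proof. ∎

## Appendix A. Regularity of the effective problem

Let $\Omega$ be a $C^{1,1}$ domain without interfaces, and assume (M) and (P$_1$). Call a measurable coefficient $C$ *admissible* if its values lie in the closed convex hull of the values of $A^0$ and $(A^0)^*$.

For $x_0\in\overline\Omega$, put $\Omega(r)=\Omega\cap\{|x-x_0|<r\}$. Let $\alpha\in(0,1)$ and $r_0>0$ be such that
$$\|\nabla v\|_{L_2(\Omega(\theta r))}\lesssim\theta^{d/2-1+\alpha}\|\nabla v\|_{L_2(\Omega(r))},\qquad0<\theta\le1,\ r\le r_0.\tag{A.1}$$
This is required uniformly over $x_0$, admissible $C$, and solutions of $\operatorname{div}C\nabla v=0$ in $\Omega(r)$ that vanish on $\partial\Omega\cap\{|x-x_0|<r\}$. For real scalar equations, such an $\alpha$ exists by the De Giorgi–Nash theorem. For systems, $\alpha=3/4$ works when $k$ is small, by Campanato's perturbation argument and the bound $|I-A^0|\le k/(1-k)$. See [GM] for both.

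**Theorem A.1.** *Condition (R$_\sigma$) holds whenever $0<\sigma\le1$ and $\sigma<d/2-1+\alpha$.*

*Proof.* Let $C$ be admissible, and let $u\in H^1_0(\Omega)$ solve $-\operatorname{div}C\nabla u=f$. We first show that
$$\bigl\||x-x_0|^{-\sigma}\nabla u\bigr\|\lesssim\|f\|,\qquad x_0\in\mathbb R^d.\tag{A.2}$$
Replacing $x_0$ by a nearest point of $\overline\Omega$, we may assume that $x_0\in\overline\Omega$.

On $\Omega(r)$, write $u=v+v'$, where $v'\in H_0^1(\Omega(r))$ solves the same equation as $u$. The Hölder and Sobolev inequalities give $\||x-x_0|^{-1/2}v'\|\lesssim r^{1/2}\|\nabla v'\|$, and so
$$\|\nabla v'\|\lesssim r^{1/2}\bigl\||x-x_0|^{1/2}f\bigr\|_{L_2(\Omega(r))}.$$
Put $r_j=\theta^jr_0$ and $a_j=r_j^{-\sigma}\|\nabla u\|_{L_2(\Omega(r_j))}$. For a small fixed $\theta$, (A.1) applied to $v$ gives
$$a_{j+1}\le\tfrac12a_j+C'r_j^{-1/2}\bigl\||x-x_0|^{1/2}f\bigr\|_{L_2(\Omega(r_j))}.$$
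The squares of the last terms sum to $O(\|f\|^2)$. Hence $\sum a_j^2\lesssim\|f\|^2$, which is (A.2). It follows that $\|\mathfrak w\nabla u\|\lesssim\|f\|$.

For small $t$, set $A_t=\bigl(\eta_t*(\mathbf 1_\Omega A^0)\bigr)/(\eta_t*\mathbf 1_\Omega)$. This coefficient is Lipschitz and admissible. By Lemma 4.1,
$$|A_t-A^0|+t|\nabla A_t|\lesssim t^\sigma\mathfrak w .$$
Let $u_t$ be the solution for $A_t$. The energy estimate gives $\|\nabla(u_t-u_0)\|\lesssim\|(A_t-A^0)\nabla u_0\|$. Flattening the boundary and differentiating tangentially gives the usual bound $\|u_t\|_{H^2}\lesssim\|f\|+\||\nabla A_t||\nabla u_t|\|$, with a constant independent of $t$. Thus
$$\|\nabla u_0-\nabla u_t\|+t\|\nabla u_t\|_{H^1}\lesssim t^\sigma\|f\|.\tag{A.3}$$
If $\sigma=1$, let $t\to0$. If $\sigma<1$, use (A.3) with a slightly larger exponent and apply real interpolation. The adjoint problem is treated in the same way. ∎

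**Remark A.2.** For the coefficient $A^0$ of Theorem 7.3, solutions of the homogeneous equation near the origin have the form $\sum_jc_jr^{\alpha|j|}e^{\mathrm ij\phi}$. So (A.1) holds for $C=A^0$ and $x_0=0$, and the proof of (A.2) gives $\||x|^{-\sigma}\nabla u_0\|\lesssim\|f\|$ for $\sigma<\alpha$. Since $|\nabla A^0|\lesssim1/|x|$, local $H^2$ estimates on dyadic annuli give $\||x|^{1-\sigma}\nabla^2u_0\|\lesssim\|f\|$. Cutting off $\nabla u_0$ at $|x|\sim t$ yields an approximation satisfying the bound (A.3). As $A^0$ is Hermitian, (R$_\sigma$) holds for all $\sigma<\alpha$.
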